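\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Exposed points and Toeplitz kernels]
{Exposed points in $H^1$ and Toeplitz kernels \\ for Muckenhoupt weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
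The description of Toeplitz kernels leads to the problem of recognizing the
exposed points of the unit ball of $H^1$. We solve this problem for outer
functions $f$ whose modulus is an $A_\infty$ weight. Such a function is exposed
if and only if an explicit recursion in the dyadic averages of $|f|$ diverges,
and if and only if no nonzero singular measure has its maximal function in
$L^2(|f|)$. In particular Sarason's conjecture on exposed points, which is false
in general, holds in this class. We also compute the dimension of the associated
Toeplitz kernel in $H^p$. Two examples mark the limits of such results:
(1) the hypothesis cannot be weakened to $|f|^{1-\varepsilon}\in A_\infty$, and
(2) among all bounded outer functions, being exposed is not preserved by
bi-Lipschitz changes of variable.
\end{abstract}

\maketitle

\section{Introduction}

Exposed points of the unit ball of $H^1$ govern a number of uniqueness questions
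for Toeplitz operators, de Branges-Rovnyak spaces and stationary processes. They
are, however, very hard to recognize. Ball, Bolotnikov and ter Horst
\cite[Section 7]{BBtH}, following Dyakonov \cite{Dy}, parametrize Toeplitz
kernels by means of a homogeneous interpolation problem in a de Branges-Rovnyak
space. They prefer this description to that of Hayashi \cite{Hay90} because the
latter involves exposed points, for which they know of no usable test. The
difficulty returns as soon as one asks whether the kernel of a given operator is
zero. In this paper we supply such a test for a large class of functions.

We begin with some definitions. Let $H^p$ be the Hardy space and $N^+$ the
Smirnov class of the unit disk $\D$. A nonzero $f\in H^1$ will be called
{\em exposed} if every $g\in H^1$ with $g/f\ge0$ a.e.\ on the circle $\T$ is a
constant multiple of $f$. This is equivalent to $f/\|f\|_1$ being an exposed
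point of the unit ball; the term {\em rigid} is also in use. An exposed function
is outer, and so is determined up to a constant by the weight $w=|f|$. The
problem, which goes back to de Leeuw and Rudin \cite{dLR}, is the following.

\medskip

{\em Given an outer function $f\in H^1$, decide from $w=|f|$ whether $f$ is
exposed.}

\medskip

It suffices that $1/f\in H^1$, or that $\operatorname{Re}f\ge0$
\cite{Yabuta,Hay85}, and the smaller set of strongly exposed points corresponds
to the Helson-Szeg\H{o} weights \cite{Beneker}. In the other direction, $f$ is
not exposed if
\begin{equation}\label{sar}
f/(1-u)^2\in H^1\quad\text{for some nonconstant inner function }u.
\end{equation}
Sarason \cite{Sar89} conjectured that \eqref{sar} is the only obstruction. This
was disproved by Inoue \cite{Inoue}; further conjectured descriptions are
examined by Poltoratski \cite{Polt}.

Write $w_I$ for the average of $w$ over an interval $I$ of $\T=\R/\Z$. Recall
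that $w$ belongs to the Muckenhoupt class $A_\infty$ if
$w_I\le C\exp\,(\log w)_I$ for all $I$. This class contains the Helson-Szeg\H{o}
weights, but it also allows zeros of arbitrary finite order along Cantor sets.
Our test is expressed through the following quantity.

\begin{defn}\label{D:rec}
Let $n\ge0$ and $\lambda>0$. Put $e_I=\lambda w_I$ for the dyadic intervals of
length $2^{-n}$. For a longer dyadic interval $I$, with halves $I'$ and $I''$,
put
\begin{equation}\label{rec}
e_I=\frac{w_I(e_{I'}+e_{I''})+2e_{I'}e_{I''}}{2w_I+e_{I'}+e_{I''}}.
\end{equation}
Let $e(n,\lambda)$ be the value obtained for $I=[0,1)$, and set
$$
\cE(w)=\sup_{\lambda>0}\ \inf_{n\ge0}\ e(n,\lambda).
$$
\end{defn}

The main result, Theorem \ref{T:main} below, states that {\em for
$|f|\in A_\infty$, the function $f$ is exposed if and only if
$\cE(|f|)=\infty$, and also if and only if \eqref{sar} fails}. We know of no
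earlier real-variable criterion that is both necessary and sufficient on this
class.

We do not obtain a characterization for arbitrary outer functions. For these we
prove a sufficient condition (Theorem \ref{T:general}). We also show that no
criterion which is invariant under bi-Lipschitz changes of variable, as ours is,
can cover all of them (Theorem \ref{T:bilip}).

Section \ref{S:real} recalls how the problem reduces to one about Smirnov
functions with real boundary values. The imaginary part of such a function is a
harmonic function that vanishes a.e.\ on $\T$ and may change sign in a
complicated way. The key step, taken in Section \ref{S:frost}, replaces it by a
{\em positive} singular measure of no greater local size. The recursion
\eqref{rec} is interpreted in Section \ref{S:rec}, and the main theorem is proved
in Section \ref{S:main}. Section \ref{S:sharp} contains the two examples. The
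last section gives the applications to Toeplitz kernels and de Branges-Rovnyak
spaces.

We close with notation. Functions and measures on $\T$ are regarded as
$1$-periodic objects on $\R$, and $|\cdot|$ is Lebesgue measure. For a function
$V$ on $\D$ we write $V(x,y)=V(e^{2\pi i(x+iy)})$. The nontangential and
Hardy-Littlewood maximal functions are
$$
NV(x_0)=\sup_{|x-x_0|\le3y}|V(x,y)|,\qquad
M\mu(x)=\sup_{J\ni x}\frac{\mu(J)}{|J|},
$$
where $J$ runs over bounded intervals. All measures are finite and positive. We
freely use the basic theory of $H^p$ and $N^+$ \cite{Garnett}.

A {\em martingale} is a real family $m=(m_I)$, indexed by the dyadic intervals of
$[0,1)$, with $m_I=\frac12(m_{I'}+m_{I''})$. Put $m_n(x)=m_I$ for $x\in I$ and
$|I|=2^{-n}$, so that $m_0$ is a constant, and let
$$
m^*=\sup_n|m_n|,\qquad Sm=\Big(\sum_{n\ge0}(m_{n+1}-m_n)^2\Big)^{1/2}.
$$
We call $m$ {\em singular} if $m\ge0$ and $m_n\to0$ a.e.

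The following facts about a weight $w\in A_\infty$ will be used. Here
$0<p<\infty$, and all constants depend only on $p$ and the $A_\infty$ constant of
$w$.
\begin{enumerate}
\item[(W1)] The weight $w$ is doubling, and for some $q>1$ we have
$L^q(w)\subset L^1$ and $M$ is bounded on $L^q(w)$. Also, $A_\infty$ is exactly
the class of weights satisfying a reverse H\"older inequality
\cite[Chapter IV]{GR}.
\item[(W2)] For smooth $g$, the conjugate function satisfies
$\|\widetilde g\|_{L^p(w)}\le C\|M(|g|)\|_{L^p(w)}$ \cite{CF}.
\item[(W3)] For martingales with $m_0=0$ we have
$\|m^*\|_{L^p(w)}\asymp\|Sm\|_{L^p(w)}$ \cite{GW}.
\end{enumerate}

\section{Real Smirnov functions}\label{S:real}

Let $\cR^p(w)$ be the real vector space of those $R\in N^+$ whose boundary values
are real a.e.\ and belong to $L^p(w)$. For $1<p<\infty$ and
$\varphi\in L^\infty$, the kernel of the Toeplitz operator $T_\varphi$ on $H^p$
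consists of the $G\in H^p$ with $\varphi G\in\overline{zH^p}$. The next lemma is
well known (see \cite{Hay85,Helson,Sar94}); we include the short proof.

\begin{lem}\label{L:real}
Let $1<p<\infty$, let $F\in H^p$ be outer and let $w=|F|^p$. Then:
\begin{enumerate}
\item On $H^p$ we have $\dim\Ker T_{\bar F/F}=\dim_\R\cR^p(w)-1$.
\item If $\cR^p(w)$ contains a nonconstant function, then it contains a function
$R$ with $R(0)=i$.
\item For $p=2$, the function $f=F^2$ is exposed if and only if $\cR^2(w)=\R$.
\end{enumerate}
\end{lem}

\begin{proof}
A function $G=QF$ lies in the kernel exactly when $Q\in N^+\cap L^p(w)$ and
$\bar Q\in zN^+$. This means that $Q=R_1+iR_2$ with $R_1,R_2\in\cR^p(w)$ and
$R_1(0)=iR_2(0)$. The last condition is one nontrivial complex linear condition
on $Q$, and (1) follows.

Let $R\in\cR^p(w)$ be nonconstant. If $R(0)\notin\R$, a real affine function of
$R$ satisfies (2). Otherwise $R-R(0)$ vanishes at the origin to some order
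$k\ge1$, and we take $(R-R(0))(cz^{-k}+\bar cz^k)$ for a suitable $c$.

If $R\in\cR^2(w)$ is nonconstant, then $R^2f\in H^1$ shows that $f$ is not
exposed. Conversely, let $g\in H^1$ be such that $g/f$ is nonnegative and
nonconstant, and put $h=f+g$. If $h$ were outer, $f/h$ would be a function in
$N^+$ with boundary values in $[0,1]$, hence a constant. Thus $h=uG^2$ with
$G\in H^2$ and $u$ a nonconstant inner function. The functions $(1+u)G/F$ and
$i(1-u)G/F$ have nonnegative squares on $\T$, so they belong to $\cR^2(w)$. Their
quotient is not constant.
\end{proof}

The simplest real Smirnov functions are
$$
R_\mu(z)=i\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)=i\,\frac{1+u(z)}{1-u(z)},
$$
where $\mu\ne0$ is a singular measure and $u$ is the corresponding nonconstant
inner function. Every nonconstant inner function gives such an $R_\mu$, up to a
real additive constant. Since $1-u$ is outer and $R_\mu+i=2i/(1-u)$, condition
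\eqref{sar} holds if and only if
\begin{equation}\label{sar2}
R_\mu\in L^2(|f|)\quad\text{for some singular measure }\mu\ne0.
\end{equation}

\section{From harmonic functions to singular measures}\label{S:frost}

For a dyadic interval $I$, let $I^-$ and $I^+$ be the interiors of the adjacent
intervals of the same length, and let $3I$ be the concentric triple. Given a real
harmonic function $V$ on $\D$, define
\begin{equation}\label{arch}
\begin{split}
V_I=\sup_{x\in3I}|V(x,|I|)|
&+\inf_{a\in I^-}\ \sup_{0<y\le|I|}|V(a,y)|\\
&+\inf_{b\in I^+}\ \sup_{0<y\le|I|}|V(b,y)|.
\end{split}
\end{equation}
This measures $V$ on the best rectangular arch over $I$. It matters that the two
legs of the arch may be chosen freely. Throughout this section $V$ has
nontangential limit zero a.e., so that each $V_I$ is finite.

\begin{lem}\label{L:cut}
For every finite partition $\cP$ of $[0,1)$ into dyadic intervals,
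$$
|V(0)|\le12\sum_{I\in\cP}|I|\,V_I.
$$
\end{lem}

\begin{proof}
Fix $\varepsilon>0$. For $I\in\cP$ choose $a_I\in I^-$ and $b_I\in I^+$ so that
$|V|\le V_I+\varepsilon$ on the top and on the two sides of the box
$[a_I,b_I]\times(0,|I|]$. These boxes and their integer translates cover the
strip $0<y\le\min_\cP|I|$. Removing them from the half-plane therefore leaves a
set which corresponds to an open set $\Omega\ni0$ with compact closure in $\D$.

Let $h_I$ be the Poisson integral of the indicator function of $3I+\Z$. At a
point $(x,y)$ of the box belonging to $I$, the interval $3I$ contains an interval
of length $y$ with endpoint $x$. Hence $h_I\ge\frac14$ on that box. It follows
that
$$
\pm V\le4\sum_{I\in\cP}(V_I+\varepsilon)h_I
$$
on $\partial\Omega$, and so in $\Omega$ by the maximum principle. Evaluate at the
origin, where $h_I\le3|I|$, and let $\varepsilon\to0$.
\end{proof}

\begin{thm}\label{T:frost}
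There is a singular martingale $m$ such that
$$
m_0=|V(0)|\quad\text{and}\quad 0\le m_I\le12V_I\quad\text{for all dyadic }I.
$$
\end{thm}

\begin{proof}
Let $c(I)$ be the infimum of $12\sum|J|V_J$ over the finite partitions of $I$
into dyadic intervals $J$. Then $c(I)\le12|I|V_I$ and $c(I)\le c(I')+c(I'')$. By
Lemma \ref{L:cut}, $c([0,1))\ge|V(0)|$. Give $[0,1)$ the mass $|V(0)|$, and
divide the mass of each $I$ between its halves in the ratio $c(I'):c(I'')$.
Inductively the mass of $I$ is at most $c(I)$; in particular there is nothing to
divide when $c(I')=c(I'')=0$. Let $m_I$ be the mass of $I$ divided by $|I|$.

It remains to show that $V_I\to0$ as $I$ shrinks to $x$, for a.e.\ $x$. Fix
$\varepsilon>0$. Let $A_k$ be the set of $x_0$ such that
$|V(x,y)|\le\varepsilon$ whenever $|x-x_0|\le3y\le3/k$. The union of the $A_k$
has full measure. If $x\in A_k$ is a point of density of $A_k$ and $I\ni x$ is
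short enough, then both $I^-$ and $I^+$ meet $A_k$. Hence $V_I\le3\varepsilon$.
\end{proof}

\begin{rem}
The division of mass is the usual proof of Frostman's lemma \cite{Carleson}.
Estimating $V(0)$ on the boundary of a sawtooth region is also a familiar device;
compare \cite{Aleks}. It is their combination with the free legs in \eqref{arch}
that we need.
\end{rem}

A singular measure $\mu$ gives the singular martingale $m_I=\mu(I)/|I|$, and then
$m^*\le M\mu$. The passage in the other direction is as follows.

\begin{lem}\label{L:measure}
Let $m$ be a singular martingale and let $\mu$ be the weak-$*$ limit of the
measures $m_n\,dx$. Then $\mu$ is singular, has mass $m_0$, and satisfies
\begin{equation}\label{five}
\mu([x-2^{-n},x+2^{-n}])\le2^{-n}\sum_Km_K,
\end{equation}
where $K$ runs over the dyadic interval of length $2^{-n}$ containing $x$ and its
two neighbors on each side. If $w$ is doubling and $0<p<\infty$, then
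$\|M\mu\|_{L^p(w)}\le C\|m^*\|_{L^p(w)}$.
\end{lem}

\begin{proof}
For a union of consecutive dyadic intervals $K$ of equal length, the
$\mu$-measure of its interior is at most $\sum|K|m_K$. This gives \eqref{five}.
It also shows that the averages of the absolutely continuous part of $\mu$ are at
most $m_I$, so that this part vanishes.

If $M\mu(x)>10t$, then by \eqref{five} we have $x\in5K$ for a dyadic interval $K$
with $m_K>t$, and we may take $K$ maximal. The doubling property gives
$w\{M\mu>10t\}\le Cw\{m^*>t\}$, and we integrate in $t$.
\end{proof}

Theorem \ref{T:frost} already gives information about arbitrary outer functions.
Let $f_I^\flat$ be the supremum of the numbers $t$ with the following two
properties: $|f(x,|I|)|\ge t$ for all $x\in3I$, and
$\inf_{0<y\le|I|}|f(x,y)|\ge t$ for all $x$ in a subset of $3I$ of measure at
least $\frac52|I|$. For outer $f$ we have $f_I^\flat>0$.

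\begin{thm}\label{T:general}
Let $f\in H^1$ be outer. If $f$ is not exposed, there is a nonzero singular
martingale $m$ with
\begin{equation}\label{gen}
\int_0^1\sup_{I\ni x}f_I^\flat\,m_I^2\,dx<\infty.
\end{equation}
In particular, $f$ is exposed if there are finite dyadic partitions $\cP_k$ of
$[0,1)$, with mesh tending to zero, for which the sums
$\sum_{I\in\cP_k}|I|/f_I^\flat$ are bounded.
\end{thm}

\begin{proof}
Write $f=F^2$ and take $R\in\cR^2(|f|)$ with $R(0)=i$. Then $G=RF\in H^2$, so
$g=NG\in L^2$. Apply Theorem \ref{T:frost} to $V=\im R$.

Let $t<f_I^\flat$ and $x\in I$. The subset of $3I$ corresponding to $t$ contains
at least half of each of $I^\pm$. It therefore has a point in each of them at
which $g\le6Mg(x)$. Using these points for the legs in \eqref{arch}, we get
$t^{1/2}V_I\le g(x)+12Mg(x)$. This proves \eqref{gen}.

The functions $g_k=\sum_{I\in\cP_k}(f_I^\flat)^{1/2}m_I1_I$ tend to zero a.e.,
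because $f_I^\flat\le Nf(x)$ for $x\in I$. By \eqref{gen} they tend to zero in
$L^2$. Since
$$
m_0=\sum_{I\in\cP_k}|I|m_I\le
\Big(\sum_{I\in\cP_k}|I|/f_I^\flat\Big)^{1/2}\|g_k\|_2,
$$
the sums cannot be bounded.
\end{proof}

The last statement contains the classical test $1/f\in H^1$, since
$|I|/f_I^\flat\le2\int_{3I}N(1/f)$ by Chebyshev's inequality.

\section{The dyadic recursion}\label{S:rec}

The recursion \eqref{rec} solves a least squares problem on the dyadic tree. It
is of the same kind as the rules for computing capacities on trees by electrical
networks \cite{Lyons}.

\begin{lem}\label{L:rec}
The number $e(n,\lambda)$ is the minimum of
$$
\int_0^1(Sm)^2w+\lambda\int_0^1m_n^2\,w
$$
over the martingales with $m_0=1$ and $m_k=m_n$ for $k\ge n$. The minimum is
attained by a positive martingale.
\end{lem}

\begin{proof}
We claim that, when $m_I$ is prescribed, the terms belonging to $I$ and its
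subintervals have minimal sum $|I|e_Im_I^2$. This is clear for $|I|=2^{-n}$. If
it holds for the halves of $I$, write $m_{I'}=m_I+d$ and $m_{I''}=m_I-d$. We then
have to minimize
$$
w_Id^2+\tfrac12e_{I'}(m_I+d)^2+\tfrac12e_{I''}(m_I-d)^2.
$$
The minimum is $e_Im_I^2$ with $e_I$ as in \eqref{rec}. It is attained at
$$
d=m_I\,\frac{e_{I''}-e_{I'}}{2w_I+e_{I'}+e_{I''}},
$$
and $|d|<m_I$ if $m_I>0$.
\end{proof}

\begin{prop}\label{P:rec}
If $w\in A_\infty$, then
\begin{equation}\label{energy}
\cE(w)=\inf\Big\{\int_0^1(Sm)^2w:\ m\text{ is a singular martingale},\ m_0=1\Big\}.
\end{equation}
The infimum is attained whenever it is finite.
\end{prop}

\begin{proof}
Let $m$ be singular with $m_0=1$ and $Sm\in L^2(w)$. By (W3), $m^*\in L^2(w)$, so
$\int m_n^2w\to0$ by dominated convergence. Stopping $m$ at generation $n$ and
using Lemma \ref{L:rec}, we get $\cE(w)\le\int(Sm)^2w$.

Conversely, suppose $\cE(w)<\infty$. For each $j\ge1$, Lemma \ref{L:rec} gives a
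positive, eventually constant martingale $m^j$ with $m^j_0=1$ and
\begin{equation}\label{approx}
\int(Sm^j)^2w+j\int(m^j_\infty)^2w\le\cE(w)+1/j.
\end{equation}
Since $0\le m^j_I\le1/|I|$, we may assume that $m^j_I\to m_I$ for every $I$. Then
$m$ is a nonnegative martingale, and $\int(Sm)^2w\le\cE(w)$ by Fatou's lemma.

The martingales that start at zero and have finite norm
$\|S(\cdot)\|_{L^2(w)}$ form a Hilbert space, in which $m^j-1\to m-1$ weakly. By
(W3), every element of this space converges a.e., and passing to the limit is a
bounded linear map into $L^2(w)$. Hence $m^j_\infty\to m_\infty$ weakly in
$L^2(w)$. By \eqref{approx}, $m_\infty=0$, so $m$ is singular.
\end{proof}

\section{Description of the exposed points with $A_\infty$ modulus}\label{S:main}

We first show that the functions $R_\mu$ are, up to a constant, as efficient as
arbitrary real Smirnov functions. The statement is analogous to the comparability
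of analytic capacity with its version for positive measures \cite{Tolsa}, though
the proof is unrelated.

\begin{thm}\label{T:positive}
Let $w\in A_\infty$ and $0<p<\infty$. Then:
\begin{enumerate}
\item For each $R\in\cR^p(w)$, the martingale $m$ that Theorem \ref{T:frost}
associates with $V=\im R$, and its measure $\mu$, satisfy
$\mu(\T)=|\im R(0)|$ and
$$
\|m^*\|_{L^p(w)}+\|M\mu\|_{L^p(w)}\le C\|R\|_{L^p(w)}.
$$
\item For each singular measure $\mu$ we have
$\|R_\mu\|_{L^p(w)}\le C\|M\mu\|_{L^p(w)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $q$ as in (W1), and put $\delta=p/q$ and $\phi=|R|^\delta$ on $\T$. Then
$\phi\in L^q(w)\subset L^1$. Since $R\in N^+$, it follows that $R\in H^\delta$,
and $|R|^\delta$ is majorized in $\D$ by the Poisson integral of $\phi$. Thus
$(NV)^\delta\le CM\phi$.

For $x\in I$, the first term in \eqref{arch} is at most $NV(x)$. The other two
are at most
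$$
\inf_{I^\pm}NV\le\Big(\frac C{|I|}\int_{I^\pm}M\phi\Big)^{1/\delta}
\le C\,(MM\phi(x))^{1/\delta}.
$$
Therefore $m^*\le C(MM\phi)^{1/\delta}$ a.e., and
$$
\int(m^*)^pw\le C\int(MM\phi)^qw\le C\int\phi^qw=C\int|R|^pw.
$$
Lemma \ref{L:measure} completes the proof of (1).

For (2), let $g_y=\im R_\mu(\cdot,y)$. This is the convolution of $\mu$ with the
Poisson kernel of the half-plane. The convolution of two even kernels that
decrease on $[0,\infty)$ is again such a kernel, and so $Mg_y\le2M\mu$. Since
$\mu$ is singular, $|\widetilde g_y|\to|R_\mu|$ a.e.\ as $y\to0$. Now apply (W2)
and Fatou's lemma.
\end{proof}

We can now prove the main result.

\begin{thm}\label{T:main}
Let $f\in H^1$ be outer, and assume that $w=|f|\in A_\infty$. The following are
equivalent:
\begin{enumerate}
\item $f$ is not exposed.
\item $f/(1-u)^2\in H^1$ for some nonconstant inner function $u$.
\item There is a singular measure $\mu\ne0$ with $\int(M\mu)^2w<\infty$.
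\item $\cE(w)<\infty$.
\end{enumerate}
Moreover, with constants depending only on the $A_\infty$ constant of $w$,
\begin{equation}\label{quant}
\inf\Big\{\int_0^1R^2w:\ R\in\cR^2(w),\ R(0)=i\Big\}\asymp\cE(w).
\end{equation}
\end{thm}

\begin{proof}
Statement (1) implies (3) by Lemma \ref{L:real} and Theorem \ref{T:positive}(1).
Next, (3) implies \eqref{sar2} by Theorem \ref{T:positive}(2), and \eqref{sar2}
is the same as (2). It implies (1) by Lemma \ref{L:real}(3). The left side of
\eqref{quant} is finite exactly when (1) holds, so it remains to prove
\eqref{quant}.

Let $R\in\cR^2(w)$ with $R(0)=i$, and let $m$ be as in Theorem
\ref{T:positive}(1). Then $m_0=1$ and $(m-1)^*\le m^*$. By \eqref{energy} and
(W3),
$$
\cE(w)\le\int(Sm)^2w\le C\int(m^*)^2w\le C\int R^2w.
$$

Conversely, let $\cE(w)<\infty$, let $m$ be extremal in \eqref{energy}, and let
$\mu$ be its measure. Since $m_n\to0$ a.e., we have $(m-1)^*\ge1$ a.e., and hence
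$m^*\le2(m-1)^*$. Now $R_\mu(0)=i$, and Theorem \ref{T:positive}(2), Lemma
\ref{L:measure} and (W3) give
$$
\int R_\mu^2w\le C\int(M\mu)^2w\le C\int(m^*)^2w\le C\,\cE(w).\qedhere
$$
\end{proof}

\begin{cor}\label{C:bilip}
Let $f_1,f_2$ be outer functions with $|f_1|\in A_\infty$ and
$|f_2|=|f_1|\circ h$, where $h$ is a bi-Lipschitz homeomorphism of $\T$. Then
$f_1$ is exposed if and only if $f_2$ is.
\end{cor}

\begin{proof}
The weight $|f_2|$ is again in $A_\infty$. The measure $\nu(A)=\mu(h(A))$ is
singular together with $\mu$, and $M\nu\asymp(M\mu)\circ h$. So condition (3) of
Theorem \ref{T:main} is preserved.
\end{proof}

To illustrate the criterion, call a closed set $E\subset\T$ {\em porous} if every
arc $J$ contains a subarc of length $c|J|$ that misses $E$, for some fixed $c>0$.

\begin{cor}\label{C:porous}
Let $E\ne\emptyset$ be porous, let $0<\alpha\le1$, and let $f$ be outer with
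$|f|=\dist(\cdot,E)^\alpha$. Then $f$ is exposed if and only if $E$ has zero
capacity for the kernel $|x-y|^{\alpha-1}$ (the logarithmic kernel when
$\alpha=1$).
\end{cor}

\begin{proof}
Put $d=\dist(\cdot,E)$ and $w=d^\alpha$. On the middle third of the subarc of $J$
that misses $E$ we have $d\ge c'\sup_Jd$. Thus $\sup_Jw\le Cw_J$, and
$w\in A_\infty$ by (W1).

A singular measure with $M\mu\in L^2(w)$ is carried by $E$, since $M\mu$ is
locally square integrable off $E$. Conversely, every measure on $E$ is singular.
For such a measure,
\begin{equation}\label{wolff}
\int(M\mu)^2w\asymp\sum_{I\text{ dyadic}}\mu(3I)^2|I|^{\alpha-1}.
\end{equation}
Indeed, $M\mu(x)\le C\sup_{I\ni x}\mu(3I)/|I|$, and $w\le C|I|^\alpha$ on $I$
whenever $\mu(3I)>0$. This gives the upper bound. For the lower bound, each $I$
with $\mu(3I)>0$ contains an arc of comparable length on which $d\asymp|I|$, and
these arcs have bounded overlap.

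Expanding $\mu(3I)^2$ as a double integral shows that the right side of
\eqref{wolff} is finite exactly when $\mu$ has finite energy for the stated
kernel.
\end{proof}

For the middle-thirds Cantor set, for example, $f$ is exposed if and only if
$\alpha\le1-\log2/\log3$.

\section{The role of the $A_\infty$ condition}\label{S:sharp}

In this section we pass to the upper half-plane by the Cayley transform. A weight
on $\T$ becomes a function $W$ on $\R$, and $\cR^2(w)$ becomes the space of
Smirnov functions that are real on $\R$ and satisfy
$$
\|R\|_W^2=\int_\R R^2\,W\,\frac{dx}{1+x^2}<\infty.
$$
Such a function continues analytically across every open arc on which $W$ is
bounded below. Indeed, if $F$ is outer with $|F|^2=w$, then $RF\in H^2$ and $1/F$
is locally bounded near the arc, so the reflection principle applies.

Our first example shows that the hypothesis of Theorem \ref{T:main} is sharp on
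the scale of powers.

\begin{thm}\label{T:power}
For every $0<t<1$ there is an outer function $f\in H^1$ with
$|f|^t\in A_\infty$ which is not exposed, although \eqref{sar} fails.
\end{thm}

\begin{proof}
Let $E\subset[0,1]$ be the middle-thirds Cantor set and let
$d=\min(1,\dist(\cdot,E))$. Fix $1<\beta<\min(2,1/t)$. For each bounded gap $J$
of $E$, let $a_J$ be its left endpoint and $x_{J,1},x_{J,2}$ its trisection
points. For $x\in J$ put
$$
\rho(x)=\min_{j=1,2}|x-x_{J,j}|,\qquad
\theta_J=|J|^{1+4/(\beta-1)},\qquad
\phi(x)=\Big(\frac{|J|}{\max(\rho(x),\theta_J)}\Big)^{\beta}.
$$
Let $\phi=1$ outside the bounded gaps, and let $W=d^4\phi$. Then
$\int_JW\le C|J|$, and each of the two {\em cores}
$\{|x-x_{J,j}|\le\theta_J\}$ carries $W$-mass at least $c|J|$. Since also
$W\ge d^4$, the weight $W$ is the modulus of an outer function $f\in H^1$.

Choose $s$ with $t<s<1/\beta$. We claim that
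$(W^s)_I^{1/s}\le C(W^t)_I^{1/t}$ for all intervals $I$. If
$\dist(I,E)\ge|I|$, then $d$ is comparable to a constant on $I$, and
$(\phi^s)_I\le C\inf_I\phi^s$ because $\beta s<1$. If $\dist(I,E)<|I|$, then
$(\phi^s)_I\le C$. To see this, note that a gap with $|J|\le20|I|$ contributes at
most $C|J|$ to the integral, while a longer gap meets $I$ only near its
endpoints, where $\phi\le C$. Moreover $d\le2\min(1,|I|)$ on $I$, and
$d\ge c\min(1,|I|)$ on a fixed proportion of $I$. The claim follows. Since $W=1$
near infinity, the same inequality holds on the circle, and $|f|^t\in A_\infty$
by (W1).

Next consider
$$
R_j(z)=\prod_J\frac{x_{J,j}-z}{a_J-z}\qquad(j=1,2).
$$
The argument of $R_j(z)$ is the angle subtended at $z$ by
$\bigcup_J(a_J,x_{J,j})$. So $R_j$ has positive imaginary part in the upper
half-plane. It is analytic off $E$ and real on $\R\setminus E$. Hence
$R_j(z)=1+\int(x-z)^{-1}d\mu_j(x)$ with $\mu_j$ a finite measure on $E$, and
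therefore $|R_j|\le C/d$ and $|R_j'|\le C/d^2$ on $\R$.

The product $R=R_1R_2$ vanishes at both trisection points of each gap, so
$|R|\le Cd^{-2}\rho/|J|$ on $J$. As $\beta<2$, the function $R^2W$ is bounded.
Thus $R$ is a nonconstant element of $\cR^2(|f|)$, and $f$ is not exposed.

Finally, suppose that \eqref{sar2} holds. The function in \eqref{sar2} is then
analytic off $E$, so it has the form $H(z)=c_0+\int(x-z)^{-1}d\mu(x)$ with
$\mu\ne0$ carried by $E$. On a gap $J$ we have $H'\ge\mu(3J)/(9|J|^2)$, where
$3J$ is the closed triple of $J$. The two cores are at distance at least $|J|/4$
from each other. Hence $|H|\ge c\mu(3J)/|J|$ throughout one of them. The triples
of the $2^{n-1}$ gaps of length $3^{-n}$ cover $E$, and so
$$
\|H\|_W^2\ge c\sum_J\frac{\mu(3J)^2}{|J|}\ge c\,\mu(E)^2\sum_n3^n2^{-n}=\infty.
$$
This is a contradiction.
\end{proof}

The second example shows that Corollary \ref{C:bilip} fails without the
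$A_\infty$ hypothesis. Weights which are bounded below on part of the line and
decay rapidly on the rest belong to the circle of problems studied by Levinson
and McKean \cite{LM}.

\begin{thm}\label{T:bilip}
There are bounded outer functions $f_1,f_2$ and a bi-Lipschitz homeomorphism $h$
of $\T$ such that $|f_2|=|f_1|\circ h$, the function $f_2$ is exposed, and $f_1$
is not.
\end{thm}

\begin{proof}
Let $D$ be a large integer and $q=D^2$. Put $W_1=1$ on
$$
E=\bigcup_{n\ge1}\{x:\ q^n\le|x|\le\tfrac65q^n\},
$$
and $W_1(x)=\exp(-|x|^{2/3})$ elsewhere. Let $f_1$ be the corresponding outer
function. The entire function
$$
R(z)=\prod_{k\ge1}(1-z^2q^{-2k})^{D^k}
$$
has $O(r^{1/2})$ zeros in $|z|\le r$, so $\log|R(z)|\le C|z|^{1/2}$. Its product
with the outer function $\exp(-2C\sqrt{-iz})$ is bounded in the upper half-plane,
and hence $R$ is in the Smirnov class.

Let $q^n\le|x|\le\frac65q^n$. Then $|1-x^2q^{-2k}|$ is at most $1$ for $k>n$, at
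most $\frac12$ for $k=n$, and at most $2q^{2(n-k)}$ for $k<n$. For large $D$ this
gives
$$
\log|R(x)|\le D^n\Big(-\log2+\sum_{j\ge1}D^{-j}\log(2D^{4j})\Big)\le0.
$$
Thus $R^2W_1$ is bounded on $\R$, and $f_1$ is not exposed.

Let $0<\eta<\frac12$ be small. Let $h$ be the odd, piecewise linear homeomorphism
of $\R$ with nodes
$$
h(0)=0,\qquad h(q^n)=q^n,\qquad h((1-\eta)q^{n+1})=\tfrac65q^n\qquad(n\ge1).
$$
It is bi-Lipschitz and $|h(x)|\asymp|x|$, so it induces a bi-Lipschitz map of
$\T$. Put $W_2=W_1\circ h$. Since $|h(x)|\le|x|$, we have
$W_2\ge\exp(-|x|^{2/3})$. Moreover $W_2=1$ outside $[-q,q]\cup\Gamma$, where
$$
\Gamma=\bigcup_{n\ge2}\{x:\ (1-\eta)q^n<|x|<q^n\}.
$$

Let $R$ now be any real Smirnov function with $\|R\|_{W_2}<\infty$. We have to
show that $R$ is constant. It is entire, and in both half-planes $\log^+|R|$ is
majorized by the Poisson integral of its values on $\R$. Put
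$\Lambda(r)=\max_{|z|\le r}\log^+|R(z)|$ for $r\ge1$. By the sub-mean value
property, $\Lambda(r)$ is at most $(\pi r^2)^{-1}$ times the integral of
$\log^+|R|$ over $|z|<2r$. Integrating the Poisson kernel over this disk, we get
\begin{equation}\label{Lam}
\Lambda(r)\le C_0\int_\R\log^+|R(x)|\,\frac{r\,dx}{r^2+x^2}
\end{equation}
with an absolute constant $C_0$. By Jensen's inequality,
\begin{equation}\label{jensen}
\int_\R\log^+\big(|R|W_2^{1/2}\big)\frac{r\,dx}{r^2+x^2}
\le\frac\pi2\log\big(1+r\|R\|^2_{W_2}\big).
\end{equation}
From \eqref{Lam} and \eqref{jensen} we obtain constants $A$ and $B$ such that
\begin{equation}\label{iter}
\Lambda(r)\le Br^{2/3}\quad\text{and}\quad
\Lambda(r)\le A\log2r+\cL\Lambda(r),
\end{equation}
where
$$
\cL\psi(r)=C_0\int_\Gamma\psi(|x|)\,\frac{r\,dx}{r^2+x^2}.
$$

For $0\le\gamma\le\frac23$, summation over the components of $\Gamma$ gives
$$
\cL(r^\gamma)\le C\eta\sum_n\frac{q^{n(1+\gamma)}r}{r^2+q^{2n}}\le C\eta\,r^\gamma,
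$$
with absolute constants. We also have
$\log2|x|\le\log2r+\frac32(|x|/r)^{2/3}$. So $\eta$ can be fixed, independently
of $R$, in such a way that
$$
\cL(r^{2/3})\le\tfrac12r^{2/3}\quad\text{and}\quad
\cL(\log2r)\le\tfrac12\log2r.
$$
Iterating \eqref{iter} gives $\Lambda(r)\le2A\log2r+2^{-k}Br^{2/3}$ for every
$k$. Hence $R$ is a polynomial. Since $W_2=1$ on a set of infinite measure, the
condition $\|R\|_{W_2}<\infty$ forces $R$ to be constant.
\end{proof}

\section{Toeplitz kernels and de Branges-Rovnyak spaces}\label{S:toep}

The method gives the dimension of the kernel as well as its nontriviality. Let
$1<p<\infty$ and $w\in A_\infty$. Call a singular measure $\mu$ {\em admissible}
if $M\mu\in L^p(w)$. For $\zeta\in\T$, let $\nu(\zeta)$ be the supremum of the
integers $k\ge0$ for which $|z-\zeta|^{-k}\in L^p(w)$. The point mass at $\zeta$
is admissible exactly when $\nu(\zeta)\ge1$, and a measure dominated by an
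admissible one is admissible.

\begin{thm}\label{T:dim}
Let $F\in H^p$ be outer, with $1<p<\infty$ and $w=|F|^p\in A_\infty$. If there is
a nonzero admissible measure without atoms, then the kernel of $T_{\bar F/F}$ on
$H^p$ is infinite-dimensional. Otherwise
$$
\dim\Ker T_{\bar F/F}=\sum_{\zeta\in\T}\nu(\zeta).
$$
\end{thm}

\begin{proof}
We use Lemma \ref{L:real}(1). A nonzero admissible measure without atoms has
infinitely many nonzero restrictions $\mu_k$ to disjoint arcs. The functions
$R_{\mu_k}$ are linearly independent, and they belong to $\cR^p(w)$ by Theorem
\ref{T:positive}(2). This proves the first statement.

Assume now that no such measure exists. The rational functions in $\cR^p(w)$ have
all their poles on $\T$, and they form a space of dimension $1+\sum\nu(\zeta)$.
We may therefore suppose that $Z=\{\zeta:\nu(\zeta)\ge1\}$ is finite, and it
suffices to show that every $R\in\cR^p(w)$ is rational.

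Suppose that $R$ is not. As in the proof of Theorem \ref{T:positive},
$R\in H^\delta$ for some $\delta>0$. Choose an integer $K\ge1/\delta$. Let $Q$ be
the trigonometric polynomial equal to $\prod_{\zeta\in Z}|z-\zeta|^{2K}$ on $\T$,
and let $L$ be its degree. We regard trigonometric polynomials as rational
functions of $z$.

The pairs $(s,t)$ of real trigonometric polynomials of degree at most $n$ form a
real space of dimension $4n+2$. The requirement that $tR-s$ vanish at the origin
to order $L+1$ imposes $2(n+L+1)$ real linear conditions. So for $n>L$ it has a
solution $(s,t)\ne(0,0)$. The function $Q\cdot(tR-s)$ belongs to $\cR^p(w)$ and
vanishes at the origin. It is not identically zero, because $R$ is not rational.
Multiplying it by $cz^{-k}+\bar cz^k$ as in Lemma \ref{L:real}, we obtain
$R_1\in\cR^p(w)$ with
$$
R_1(0)=i\quad\text{and}\quad|R_1|\le C|Q|(1+|R|)\quad\text{near }\T.
$$

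Let $m$ and $\mu$ be associated with $V=\im R_1$ by Theorem \ref{T:positive}.
Then $\mu$ is admissible and has mass one, so it is carried by $Z$. Let $I$ be a
short dyadic interval within distance $2|I|$ of a point of $Z$. Then
$|Q|\le C|I|^{2K}$ on $3I\times(0,|I|]$. Since $NR\in L^\delta$, we also have
$\inf_{I^\pm}NR\le C|I|^{-1/\delta}$. It follows from \eqref{arch} that
$m_I\le12V_I\le C$. By \eqref{five}, $\mu$ has no mass at the points of $Z$,
which is a contradiction.
\end{proof}

Finally we return to the questions mentioned at the beginning of the paper. Let
$a,b\in H^\infty$, with $a$ outer, $a(0)>0$ and $|a|^2+|b|^2=1$ a.e.\ on $\T$.
The pair is called {\em special} if the harmonic function $(1-|b|^2)/|1-b|^2$ is
the Poisson integral of its boundary values. Every outer function in $H^2$ is a
constant multiple of $F=a/(1-b)$ for some special pair.

For a special pair, each of the statements (1)--(3) below is known to be
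equivalent to $F^2$ being exposed. For (1) this is Hayashi's theorem
\cite{Hay90} in the form given in \cite{Sar94}, for (2) see
\cite[Chapter X]{SarBook}, and for (3) see \cite{BJH}. Theorem \ref{T:main}
therefore has the following consequence.

\begin{cor}\label{C:final}
Let $(a,b)$ be a special pair such that $w=|a|^2/|1-b|^2\in A_\infty$, and let
$u$ be an inner function with $u(0)=0$. The following are equivalent:
\begin{enumerate}
\item The nearly invariant subspace $\frac a{1-ub}(H^2\ominus uH^2)$ is the
kernel of a Toeplitz operator.
\item $aH^2$ is dense in the de Branges-Rovnyak space $\cH(b)$.
\item The stationary Gaussian sequence with spectral density $w$ is completely
nondeterministic.
\item $\cE(w)=\infty$.
\end{enumerate}
\end{cor}

\begin{rem}
In \cite[Section 7]{BBtH} the kernel of $T_{\bar F/F}$ on $H^2$ is identified,
through an invertible multiplication, with the solution space of a homogeneous
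interpolation problem in a de Branges-Rovnyak space. When $|F|^2\in A_\infty$,
Theorem \ref{T:main} decides from the dyadic averages of $|F|^2$ whether that
problem has a nonzero solution. Theorem \ref{T:dim} gives the dimension of its
solution space.
\end{rem}

\end{document}
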